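\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Universal arrest of Ostwald ripening\\ by a supply of material}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Lifshitz--Slyozov--Wagner model when material is supplied at a
constant rate $\xi>0$. Simulations and formal arguments predict that ripening
eventually stops, and the problem is to determine how many particles are left.
We first treat every atomless initial distribution of finite number and volume.
We prove that the number $N_\infty$ of survivors satisfies $0<N_\infty<2\xi$,
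that their volumes become asymptotically equal, and that their radii focus if
$N_\infty<\xi$ and spread if $N_\infty>\xi$. We then turn to a weak supply, for
which almost all particles dissolve before ripening stops. For data in a Gumbel
or Weibull class, we prove that $N_\infty/\xi$ converges as $\xi\to0$ to a
constant which depends only on the class. No closeness to self-similarity is
assumed. The constant always lies in $(0.86,2)$, and it is not the same for all
classes. The same theorem gives the domain size selected in the mean-field model
of dilute diblock copolymers: it is neither the marginally stable size nor the
size of least energy.
\end{abstract}

\noindent{\bf AMS Class. No.} 35B40; 35L60; 34K25; 82C26

\section*{Introduction}

\subsection*{Setting and model}

In a dilute precipitate, surface tension makes small particles dissolve and
large ones grow. In a closed system this process, Ostwald ripening, goes on
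indefinitely. Many systems are instead fed with material, through a chemical
reaction, a temperature ramp or direct injection.

We use the mean-field description of Lifshitz, Slyozov and Wagner
(LSW)~\cite{LS,Wagner}. Let $\mu$ be the initial distribution of volumes and
$M_0=\int z\,d\mu$. In suitable units, the volume of the particle of initial
volume $z$ obeys
\begin{equation}\label{eq:char}
\p_tV(t,z)=\theta(t)V(t,z)^{1/3}-1,\qquad V(0,z)=z,
\end{equation}
until it vanishes, and it is zero afterwards. The supersaturation $\theta$ is
determined by the volume balance
\begin{equation}\label{eq:mass}
\int V(t,z)\,d\mu(z)=M_0+\xi t .
\end{equation}
The number of particles $N(t)=\mu\{z:V(t,z)>0\}$ decreases to a limit
$N_\infty$. We ask whether $N_\infty$ is positive, and which value the dynamics
selects when $\xi$ is small. The second question is singular. The supply acts
only after a time of order $1/\xi$, when only an extreme tail of $\mu$ is left.

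\subsection*{Link with other work}

\paragraph{Link with size focusing and precipitation.}
Reiss~\cite{Reiss} observed that diffusive growth narrows size distributions.
The model \eqref{eq:char}--\eqref{eq:mass} was studied, formally and
numerically, by Clark \emph{et al.}~\cite{Clark}, by Vollmer, Papke and
Rohloff~\cite{VPR}, and recently by Janssen, J\"ulicher and Weber~\cite{JJW}.
These works identify the parameter $k=1+\xi/N$, the stability threshold $k=3/2$
of monodisperse states and the focusing threshold $k=2$. In~\cite{VPR}, which is
the closest to our study, it is predicted that dissolution always drives $k$ to
$3/2$ or beyond and then stops. The analysis there concentrates on $k>3/2$, and
does not determine the value reached when $k$ starts near $1$. A
proportionality between the final number of particles and the feed rate has also
long been used in the theory of precipitation~\cite{LJW,Sugimoto}. There it rests
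on balance arguments, in settings which include nucleation. We know of no proof
of the arrest, or of such a proportionality, for
\eqref{eq:char}--\eqref{eq:mass}.

\paragraph{Link with diblock copolymers.}
In a dilute copolymer melt, ripening competes with a long-range repulsion of
strength $\nu>0$. The mean-field equations are
\begin{equation}\label{eq:copol}
\p_t\mathcal V=\lambda(t)\mathcal V^{1/3}-1-\nu\mathcal V,\qquad
\mathcal V(0,z)=z,\qquad \int\mathcal V\,d\mu=M_0 .
\end{equation}
We refer to~\cite{GC,HNR} for formal and numerical studies of this regime, and
to~\cite{NO} for a rigorous derivation. There is a continuum of stable
monodisperse equilibria, so stability alone does not predict the final size. We
shall see that \eqref{eq:copol} is \eqref{eq:char}--\eqref{eq:mass} in
similarity variables.

\paragraph{Link with the closed LSW model.}
For $\xi=0$, Niethammer and Pego~\cite{NP} showed that the long-time behavior
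depends on the tail of $\mu$. Conlon~\cite{Conlon} proved pointwise bounds on
the coarsening rate. Stability of self-similar solutions was obtained locally
in~\cite{NV}, in a weak global sense in~\cite{CN}, and globally for subcritical
data in~\cite{CD}. Our problem concerns the way in which solutions
\emph{leave} the self-similar regime. We prove that, for each class of tails,
there is exactly one way to do so.

\medskip

Section~\ref{sec:main} states the results. Section~\ref{sec:fixed} treats a
fixed supply. Sections~\ref{sec:compact} and~\ref{sec:unique} treat the limit
$\xi\to0$.

\section{Main results}\label{sec:main}

\subsection{Notations and standing assumptions}

Throughout, $\mu$ is a nonzero, finite, atomless measure on $(0,\infty)$ with
$M_0<\infty$. Its tail is $w(z)=\mu((z,\infty))$. We write $R=V^{1/3}$ and
$A=V^{2/3}$, and we call a particle \emph{alive} when $V>0$. The letters $c,C$
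denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$.

We shall use three elementary properties of \eqref{eq:char}, valid for any
locally bounded measurable $\theta\ge0$. First,
$\p_tA=\frac23(\theta-R^{-1})$, so $V(t,z)\le C(1+z)$ on bounded time intervals.

Second, two living particles $z_1<z_2$ satisfy
\begin{equation}\label{eq:gap}
\p_t\log(A_2-A_1)=\frac{2}{3R_1R_2(R_1+R_2)}\ge\frac1{3V_2}.
\end{equation}
Hence at most one particle vanishes at any given time. The living particles form
an interval $(z(t),\infty)$, and $N(t)=w(z(t))$ is continuous.

Third, let $\theta_n\rightharpoonup\theta$ weakly-$*$ in $L^\infty_{loc}$ and
$z_n\to z$. Then the corresponding characteristics converge locally uniformly,
and their extinction times converge in $[0,\infty]$. Indeed, Gronwall's lemma
applies away from $V=0$, while $\p_tV\le-\frac12$ near $V=0$. We call this
property the \emph{stability of characteristics}.

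\begin{Definition}[Solutions]
A solution is a locally bounded measurable $\theta\ge0$ whose characteristics
satisfy \eqref{eq:mass}.
\end{Definition}

Differentiating \eqref{eq:mass} gives the equivalent condition
\begin{equation}\label{eq:theta}
\theta(t)=\frac{N(t)+\xi}{\int V(t,z)^{1/3}d\mu(z)} ,
\end{equation}
so we may take $\theta$ continuous. Global solutions exist by
Lemma~\ref{lem:exist}. Our results hold for every solution.

\subsection{Fixed supply: ripening stops}

\begin{Theorem}[Arrest and focusing]\label{th:arrest}
For every $\xi>0$, every solution of \eqref{eq:char}--\eqref{eq:mass} has the
following properties.
\begin{enumerate}
\item $0<N_\infty<2\xi$.
\item Let $z_*=\lim_{t\to\infty}z(t)$. Then
$V(t,z)/t\to(\xi/N_\infty)\mathbf 1_{z>z_*}$ for all $z\neq z_*$, and also in
$L^1(\mu)$.
\item For $z_2>z_1>z_*$,
\[
R(t,z_2)-R(t,z_1)=t^{\frac13\left(\frac{N_\infty}{\xi}-1\right)+o(1)},
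\]
and the ratio of any two such differences has a finite positive limit.
\end{enumerate}
\end{Theorem}

This proves the scenario predicted in~\cite{VPR}, and shows that the marginal
value $k=3/2$ is never the final one.

\subsection{Weak supply: a universal law}

For $s>-\log w(0)$, define the quantile $Q(s)=\inf\{z:w(z)\le e^{-s}\}$. It is
strictly increasing, and $\mu$ is the image of $e^{-s}ds$ under $Q$. Set
$E_\gamma(\sigma)=(1-e^{-\gamma\sigma})/\gamma$ for $\gamma>0$, and
$E_0(\sigma)=\sigma$.

\begin{Definition}[Tail classes]
The measure $\mu$ is of class $\gamma\ge0$ if
\begin{equation}\label{as:tail}
\lim_{s\to\infty}\frac{Q(s+\sigma)-Q(s)}{Q(s+1)-Q(s)}
=\frac{E_\gamma(\sigma)}{E_\gamma(1)}\qquad\text{for all }\sigma\ge0 .
\end{equation}
\end{Definition}

These are the Gumbel ($\gamma=0$) and Weibull ($\gamma>0$) domains of attraction
of extreme value theory~\cite{dHF}. Class $0$ contains Gaussian, exponential and
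log-normal tails, in radius or in volume, and the classical LSW profile. Class
$\gamma>0$ consists of the measures whose tail vanishes at a finite endpoint and
varies regularly there with exponent $1/\gamma$.

\begin{Theorem}[Universal number of survivors]\label{th:main}
For each $\gamma\ge0$ there is a continuous nonincreasing function $n_\gamma$ on
$(0,\infty)$, with limit $c_\gamma$ at infinity, such that the following holds.
For every $\mu$ of class $\gamma$, and any solutions of
\eqref{eq:char}--\eqref{eq:mass} with datum $\mu$,
\[
\lim_{\xi\to0}\frac{N(M_0t/\xi)}{\xi}=n_\gamma(t)\quad\text{for all }t>0,
\qquad\qquad
\lim_{\xi\to0}\frac{N_\infty}{\xi}=c_\gamma .
\]
Moreover, for every $r\in(0,1)$,
\begin{equation}\label{eq:bounds}
(r+r^2)\Big(1-\frac{\gamma r^3}{1+\gamma}\Big)^{1/\gamma}\le c_\gamma<2,
\end{equation}
where the power is read as $e^{-r^3}$ if $\gamma=0$. In particular
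$c_\gamma>0.86$ for all $\gamma$, and $c_\gamma\to2$ as $\gamma\to\infty$.
\end{Theorem}

Thus, to leading order, $N_\infty$ forgets the initial number, the initial
volume and every other feature of $\mu$ except $\gamma$. It does not forget
$\gamma$, since $c_\gamma<2=\sup_\gamma c_\gamma$. The flat distribution
simulated in~\cite{VPR} is of class $1$, and $r=4/5$ gives $c_1>1.07$. For this
distribution a weak supply therefore stops ripening but does not focus the
radii. Without any tail assumption the limit may fail to exist; see
Remark~\ref{rem:generic}.

\begin{Corollary}[Size selection for copolymers]\label{cor:copol}
In every solution of \eqref{eq:copol} a positive number of particles survives,
and $\mu$-almost all survivors converge to one volume
$\mathcal V_\infty>1/(2\nu)$. If $\mu$ is of class $\gamma$, then
\[
\lim_{\nu\to0}\nu\,\mathcal V_\infty=1/c_\gamma\in(1/2,\,1.17).
\]
\end{Corollary}

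The energy of \eqref{eq:copol} is
$\int(\frac32\mathcal V^{2/3}+\frac35\nu\mathcal V^{5/3})\,d\mu$. Per unit
volume, it is least at $\nu\mathcal V=5/4$. The selected size thus lies strictly
between the marginally stable size and the size of least energy.

\section{Arrest under a fixed supply}\label{sec:fixed}

Set $t_0=M_0/\xi$, $\tau=\log(1+t/t_0)$, $Y=V/(t+t_0)$ and
$a=(t+t_0)^{1/3}\theta$. The system becomes
\begin{equation}\label{eq:Y}
\p_\tau Y=Y^{1/3}\big(a(\tau)-d(Y)\big),\qquad \int Y\,d\mu=\xi,\qquad
d(y)=y^{-1/3}+y^{2/3}.
\end{equation}
The function $d$ decreases on $(0,\frac12)$ and increases on $(\frac12,\infty)$.
Equation \eqref{eq:copol} takes the same form with $Y=\nu\mathcal V$,
$\tau=\nu t$ and $\xi=\nu M_0$. Corollary~\ref{cor:copol} is therefore a
consequence of the two theorems.

By \eqref{eq:theta} and H\"older's inequality,
\begin{equation}\label{eq:a}
a=\frac{N+\xi}{\int Y^{1/3}d\mu}\ge\frac{N+\xi}{N^{2/3}\xi^{1/3}}
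=d(\xi/N)\ge d(\tfrac12).
\end{equation}
Hence a particle which enters $\{Y>\frac12\}$ stays there.

\subsection{An entropy inequality}

The next lemma adapts the entropies of Collet, Goudon and Vasseur~\cite{CGV} to
the non-monotone function $d$. For $D>d(\frac12)$, let $y_-<\frac12<y_+$ be the
two roots of $d(y)=D$.

\begin{Lemma}[Entropy inequality]\label{lem:entropy}
On any interval $[0,T)$ on which \eqref{eq:mass} holds, the quantity
\[
P_D(\tau)=\int\big(\min(Y,y_+)-y_-\big)_+\,d\mu
\]
is nondecreasing. Consequently the functions $Y(\tau,\cdot)$ are uniformly
integrable and, for large $D$,
\begin{equation}\label{eq:apriori}
N\ge\frac{P_D(0)}{y_+}>0,\qquad a\le\frac{(N(0)+\xi)\,y_+^{2/3}}{P_D(0)} .
\end{equation}
\end{Lemma}

\begin{proof}
All integrals are over living particles. We have
$\int Y^{1/3}(a-d(Y))\,d\mu=0$. So, for almost every $\tau$,
\[
P_D'=\int_{d(Y)<D}Y^{1/3}\big(a-d(Y)\big)d\mu
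=\int_{d(Y)\ge D}Y^{1/3}\big(d(Y)-a\big)d\mu .
\]
The first integral is nonnegative if $a\ge D$, and the second if $a\le D$. It
follows that $\int(Y-y_+)_+d\mu\le\xi-P_D(\tau)\le\xi-P_D(0)$, which tends to $0$
as $D\to\infty$. Finally, $P_D\le y_+N$ and
$P_D\le y_+^{2/3}\int Y^{1/3}d\mu$.
\end{proof}

\begin{Lemma}[Existence]\label{lem:exist}
For every $\mu$ and $\xi>0$ there is a global solution.
\end{Lemma}

\begin{proof}
Consider the weakly-$*$ compact convex set $\{0\le\theta\le K\}$ of
$L^\infty(0,\infty)$. Map $\theta$ to the minimum of $K$ and the right-hand side
of \eqref{eq:theta}. This map is weakly-$*$ continuous, by the stability of
characteristics and dominated convergence. The Schauder--Tychonoff theorem gives
a fixed point, which is continuous in time. For large $K$ we have $\theta(0)<K$.
As long as $\theta<K$, \eqref{eq:mass} holds, and \eqref{eq:apriori} bounds
$\theta$ independently of $K$. So for large $K$ the truncation never acts.
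\end{proof}

\subsection{Convergence to a monodisperse state}

\begin{proof}[Proof of Theorem~\ref{th:arrest}]
By Lemma~\ref{lem:entropy}, $N_\infty=w(z_*)>0$. For $z_*<z_1<z_2$, the gap
$G=Y_2^{2/3}-Y_1^{2/3}>0$ satisfies
\[
G'=\tfrac23\big(\hat d(Y_1^{2/3})-\hat d(Y_2^{2/3})\big),\qquad
\hat d(b)=b^{-1/2}+b .
\]
The function $\hat d$ is strictly convex, with its minimum at $b_0=2^{-2/3}$.
\\[5pt]
{\em Step 1. Every particle $z>z_*$ enters $\{Y>\frac12\}$.}
Suppose that $z_2>z_*$ does not, and pick $z_1\in(z_*,z_2)$. Then $G<b_0$, and
convexity gives $G'\ge\frac23(\hat d(b_0-G)-\hat d(b_0))$. So $G$ grows at least
linearly, a contradiction. We conclude that
\begin{equation}\label{eq:sandwich}
\mu\{Y>\tfrac12\}\le N_\infty\le N,\quad
\text{and both bounds tend to $N_\infty$ as $\tau\to\infty$.}
\end{equation}
{\em Step 2. Concentration.}
Where $d$ increases, characteristics approach each other and the conservation
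law locates their limit. This is the argument of Calvo, Doumic and
Perthame~\cite[Theorem~1.1]{CDP} for increasing depolymerization rates. Here,
once $Y_1>\frac12$, we have $G'\le-\frac23(\hat d(b_0+G)-\hat d(b_0))$, so
$G\to0$.

Fix $z_1>z_*$ with $w(z_1)>0$. Then $Y(\tau,z_1)\le\xi/w(z_1)$, so
$Y(\tau,z)-Y(\tau,z_1)\mathbf 1_{z>z_*}\to0$ for $z\neq z_*$. By uniform
integrability this also holds in $L^1(\mu)$. Integrating gives
$Y(\tau,z_1)\to\xi/N_\infty$. This proves item~2, and also
$\xi/N_\infty\ge\frac12$.
\\[5pt]
{\em Step 3. The marginal case is impossible.}
If $\xi/N_\infty=\frac12$, Lemma~\ref{lem:entropy} gives
\[
(y_+-y_-)\,\mu\{Y(\tau)\ge y_+\}\le P_D(\tau)\le P_D(\infty)
=N_\infty(\tfrac12-y_-).
\]
Let $D\downarrow d(\frac12)$. Since $d''(\frac12)>0$, we have
$(\frac12-y_-)/(y_+-y_-)\to\frac12$. Hence
$\mu\{Y(\tau)>\frac12\}\le N_\infty/2$ for all $\tau$, which contradicts
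\eqref{eq:sandwich}.
\\[5pt]
{\em Step 4. Differences of radii.}
By \eqref{eq:gap} and item~2, $t\,\p_t\log(A_2-A_1)\to N_\infty/(3\xi)$. This
gives the exponent in item~3. Since $N_\infty<2\xi$, it also gives
$R_2/R_1=1+O(t^{-\delta})$ for some $\delta>0$. The right-hand sides of
\eqref{eq:gap} for two different pairs therefore differ by $O(t^{-1-\delta})$.
This is integrable, so the ratio of the two gaps has a finite positive limit.
\end{proof}

\subsection{Dependence on the initial datum}

\begin{Lemma}[Continuity of the final number]\label{lem:cont}
Fix $\xi>0$. Let $\mu_j,\mu$ satisfy the standing assumptions, and assume that
$\int\phi\,d\mu_j\to\int\phi\,d\mu$ for all $\phi\in\mathcal C([0,\infty))$ of at
most linear growth. Then any sequence of solutions with data $\mu_j$ has a
subsequence along which $N_j(t)\to N(t)$ for all $t\in[0,\infty]$, where $N$
belongs to a solution with datum $\mu$.
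\end{Lemma}

\begin{proof}
By \eqref{eq:apriori}, the $\theta_j$ are uniformly bounded. Take a weakly-$*$
convergent subsequence. By the stability of characteristics,
$V_j(t,\cdot)\to V(t,\cdot)$ locally uniformly, with a uniform linear bound, and
$z_j(t)\to z(t)$. Hence \eqref{eq:mass} passes to the limit. The tails of $\mu_j$
converge uniformly because $\mu$ is atomless. So both bounds in
\eqref{eq:sandwich} pass to the limit at each finite time. Letting this time
tend to infinity gives $N_j(\infty)\to N_\infty$.
\end{proof}

\begin{Lemma}[Uniqueness for regular data]\label{lem:forward}
Suppose that the support of $\mu$ has a finite upper endpoint $z_m$, and that
$w$ is locally Lipschitz on $[0,z_m)$. Then the solution is unique.
\end{Lemma}

\begin{proof}
The assumptions persist in time because $\p_zV\ge1$ for living particles. It is
thus enough to consider two solutions for $t\le z_m/4$. Let
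$\Theta(t)=\int_0^t|\theta_1-\theta_2|$. The particles $z\ge z_m/2$ stay away
from zero, so they satisfy $|V_1-V_2|\le C\Theta$.

Among the other particles, the number with volume above $\ell\ge0$ is a Lipschitz
function of $Z_i(t,\ell)$, the starting point of the characteristic which
reaches $\ell$ at time $t$. Since $V^{1/3}$ is increasing, the backward flow is
nonexpansive, and $|Z_1-Z_2|\le C\Theta$ for bounded $\ell$. Taking $\ell=0$
gives $|N_1-N_2|\le C\Theta$. Integrating against $\frac13\ell^{-2/3}d\ell$ gives
the same bound for the difference of the denominators in \eqref{eq:theta}. Hence
$\Theta'\le C\Theta$, and $\Theta=0$.
\end{proof}

\section{Weak supply: uniform estimates}\label{sec:compact}

From now on $\mu$ is of class $\gamma$, and $E=E_\gamma$. Dividing $\mu$ and
$\xi$ by $M_0$, we assume that $M_0=1$. Constants may depend on $\mu$, but not on
the small parameter $\xi$. We label the particles by $s$ and set
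\[
v(t,s)=V(t,Q(s)),\qquad s(t)=-\log N(t).
\]
The label $s$ is alive exactly when $s>s(t)$.

\subsection{Shape of the flow and rate of coarsening}

Let $\mathcal F$ be the set of nonnegative, nondecreasing
$f\in\mathcal C^1((0,\infty))$ such that $f'(\zeta)$ is nonincreasing and
$\zeta^2f'(\zeta)$ is nondecreasing. A nonconstant $f\in\mathcal F$ has $f'>0$
everywhere. A sequence in $\mathcal F$ which is bounded at one point has a
subsequence converging in $\mathcal C^1_{loc}$ to an element of $\mathcal F$.

Concavity of the flow is a standard tool for the LSW model~\cite{Conlon,CN}. We
also use the sign of its Schwarzian derivative.

\begin{Lemma}\label{lem:shape}
For every $t$, the function $F(\zeta)=V(t,z(t)+\zeta)$ belongs to $\mathcal F$.
\end{Lemma}

\begin{proof}
Differentiating \eqref{eq:char} in $z$ gives
\[
\frac{F''}{F'}=-\frac29\int_0^t\theta V^{-5/3}\p_zV\le0,\qquad
\frac{F'''}{F'}-\frac32\Big(\frac{F''}{F'}\Big)^2
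=\frac{10}{27}\int_0^t\theta V^{-8/3}(\p_zV)^2\ge0 .
\]
The second inequality says that the positive function $(F')^{-1/2}$ is concave
on $(0,\infty)$. Therefore $(F')^{-1/2}/\zeta$ is nonincreasing.
\end{proof}

Let $\Delta(s)=(Q(s+1)-Q(s))/E(1)$. We have
$Q(s(t))\le z(t)<Q(s(t)+\sigma)$ for all $\sigma>0$. So \eqref{as:tail} and
monotonicity give
\begin{equation}\label{eq:Q}
\frac{Q(s(t)+\sigma)-z(t)}{\Delta(s(t))}\longrightarrow E(\sigma)
\qquad\text{as }s(t)\to\infty,
\end{equation}
locally uniformly in $\sigma$ and uniformly in $\xi$. Also
$\Delta(s+1)/\Delta(s)\to e^{-\gamma}\le1$. Hence, for large $s(t)$, the
left-hand side of \eqref{eq:Q} is at most $Ce^{\sigma/2}$ for all $\sigma\ge0$.

\begin{Proposition}[Coarsening up to times of order $1/\xi$]\label{pr:rate}
There are $T,C_0>0$ such that, for small $\xi$ and $C_0\le t\le2T/\xi$,
\begin{gather*}
e^{s(t)}\asymp t,\qquad\theta(t)\le Ct^{-1/3},\qquad v(t,s)\le C(t+e^{s/2}),\\
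v(t,s(t)+2)-v(t,s(t)+1)\ge ct .
\end{gather*}
\end{Proposition}

\begin{proof}
We work on $[0,t^*]$, where $t^*=\sup\{t\le1/\xi:N(t)\ge\xi\}$. There the total
volume lies in $[1,2]$, so Markov's inequality gives $v(t,s)\le2e^s$. For real
$n$, let $t_n$ be the first time at which $s(t)=n$. We fix a large $n_0$,
depending only on $\mu$.
\\[5pt]
{\em Step 1. The typical size.}
Let $s(t)\ge n_0$. Concavity and \eqref{eq:Q} give
$v(t,s(t)+\sigma)\le Ce^{\sigma/2}v(t,s(t)+1)$. We insert this in
\eqref{eq:mass}, and then use \eqref{eq:theta} with $\xi\le N$. This yields
\begin{equation}\label{eq:typical}
v(t,s(t)+1)\asymp e^{s(t)},\qquad\theta(t)\le Ce^{-s(t)/3}.
\end{equation}
{\em Step 2. The distribution does not concentrate.}
Let $n\ge n_0+1$ with $t_n\le t^*$. Let $A_1,A_2,A_3$ be the values of $v^{2/3}$
at the labels $n,n+1,n+2$. We claim that
\begin{equation}\label{eq:spread}
(A_3-A_2)(t_n)\ge ce^{2n/3}.
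\end{equation}
On $[t_{n-1},t_n]$ we have $A_2\asymp A_3\asymp e^{2n/3}$, by
\eqref{eq:typical}. At time $t_{n-1}$ the same holds for $A_1$. At that time,
Lemma~\ref{lem:shape} and \eqref{eq:Q} show that $\p_zV$ varies by a bounded
factor on $[Q(n),Q(n+2)]$, and the two increments of $Q$ are comparable. So the
ratio $J=(A_2-A_1)/(A_3-A_2)$ satisfies $J(t_{n-1})\le C$.

Let $t'$ be the first time in $[t_{n-1},t_n]$ at which $A_1\le A_2/2$. It exists
because $A_1(t_n)=0$. On $[t_{n-1},t')$ the three $A_i$ are comparable, and
\eqref{eq:gap} gives
\[
\p_t\log J\le Ce^{-5n/3}(A_3-A_1)\le Ce^{-2n/3}\,\p_t(A_3-A_1).
\]
Hence $J(t')\le C$, and $(A_3-A_2)(t')\ge cA_2(t')\ge ce^{2n/3}$. Since gaps
increase, \eqref{eq:spread} follows. For the same reason,
\begin{equation}\label{eq:spread2}
v(t,s(t)+2)-v(t,s(t)+1)\ge ce^{s(t)}\qquad\text{whenever }s(t)\ge n_0+1 .
\end{equation}
{\em Step 3. The time scale.}
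From $t_n$ to $\min(t_{n+1},t^*)$, the gap $A_3-A_2$ grows at an exponential rate
of at least $ce^{-n}$, by \eqref{eq:gap}. It stays below $Ce^{2n/3}$. With
\eqref{eq:spread}, this gives $\min(t_{n+1},t^*)-t_n\le Ce^n$. The same argument,
started at $t=0$ with the labels $n_0+1$ and $n_0+2$, gives
$\min(t_{n_0+1},t^*)\le C$. Summing, we obtain $t\le Ce^{s(t)}$.

Conversely, $\p_tv\ge-1$ and \eqref{eq:typical} give
$t_n-t_{n-1}\ge v(t_{n-1},n)\ge ce^n$. Thus $e^{s(t)}\asymp t$ when
$s(t)\ge n_0+1$. Either $t^*=1/\xi$ or $N(t^*)=\xi$, so $t^*\ge c/\xi$ for small
$\xi$. In particular $t_{n_0+1}\le C_0$.

Finally, Step~1 gives $v(t_{n_0+1},s)\le Ce^{s/2}$. At later times
$\p_tv^{2/3}\le\frac23\theta\le Ct^{-1/3}$, which proves the upper bound on $v$.
The other estimates are \eqref{eq:typical} and \eqref{eq:spread2}.
\end{proof}

\subsection{The limit problem}

We rescale by
\[
v^\xi(t,s)=\xi\,v(t/\xi,s-\log\xi),\quad
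\theta^\xi(t)=\xi^{-1/3}\theta(t/\xi),\quad
s^\xi(t)=s(t/\xi)+\log\xi .
\]
This preserves the equation in \eqref{eq:char}. Moreover
$\int v^\xi e^{-s}ds=1+t$ and $e^{-s^\xi(t)}=N(t/\xi)/\xi$. In the limit there
are infinitely many particles at $t=0$.

\begin{Definition}[Entrance solutions]
An entrance solution of class $\gamma$ on $(0,T]$ consists of a locally bounded
$\theta\ge0$, a continuous $v:(0,T]\times\R\to[0,\infty)$ and a function $s(t)$,
with the following properties.
\begin{itemize}
\item[\rm(E1)] $\p_tv=\theta v^{1/3}-1$ until $v$ vanishes, and $v=0$ afterwards.
We have $v(t,s)>0$ exactly when $s>s(t)$, and $\int_\R v\,e^{-s}ds=1+t$.
\item[\rm(E2)] $e^{s(t)}\asymp t$, $\;v(t,s)\le Ct$, and
$v(t,s(t)+2)-v(t,s(t)+1)\ge ct$.
\item[\rm(E3)] For each $t$ there is $f_t\in\mathcal F$ such that
$v(t,s(t)+\sigma)=f_t(E(\sigma))$ for $\sigma>0$.
\end{itemize}
\end{Definition}

From any positive time on, an entrance solution is a solution with supply $1$.
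In particular \eqref{eq:theta} holds, and $\theta$ and $s(\cdot)$ are continuous.

\begin{Lemma}[Compactness]\label{lem:compact}
Every sequence $\xi\to0$ has a subsequence along which $v^\xi$ and $s^\xi$
converge pointwise to an entrance solution on $(0,T]$. For each $t$, the
functions $v^\xi(t,\cdot)$ also converge in $L^1(e^{-s}ds)$.
\end{Lemma}

\begin{proof}
Set $f^\xi_t(\zeta)=\xi V\big(t/\xi,\,z(t/\xi)+\zeta\Delta(s(t/\xi))\big)$. These
functions belong to $\mathcal F$, and \eqref{eq:Q} gives
\begin{equation}\label{eq:fxi}
v^\xi(t,s^\xi(t)+\sigma)=f_t^\xi\big(E(\sigma)+o(1)\big).
\end{equation}
By Proposition~\ref{pr:rate}, for fixed $t$ they are precompact and their limits
are nonconstant. Choose times $r_j\downarrow0$. Along a subsequence,
$\theta^\xi$ converges weakly-$*$ on compact subsets of $(0,2T]$, and
$s^\xi(r_j)$ and $f^\xi_{r_j}$ converge for every $j$. By \eqref{eq:fxi},
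$v^\xi(r_j,\cdot)$ converges to a continuous, strictly increasing function on
$(\lim s^\xi(r_j),\infty)$. These half-lines exhaust $\R$.

The stability of characteristics now shows that $v^\xi(t,s)$ converges for all
$t$ and $s$, to a continuous limit. The extinction times converge too. In the
limit, distinct labels vanish at distinct times, so $s^\xi(t)\to s(t)$. The bound
$v^\xi\le C(t+\xi^{1/2}e^{s/2})$ allows dominated convergence, and it gives
$v\le Ct$. This proves (E1) and (E2). Any limit point of $f_t^\xi$ gives (E3).
\end{proof}

\section{Weak supply: uniqueness of the limit}\label{sec:unique}

The main step towards Theorem~\ref{th:main} is the following result.

\begin{Theorem}[Uniqueness of the entrance solution]\label{th:entrance}
Any two entrance solutions of class $\gamma$ coincide for small $t$.
\end{Theorem}

As in~\cite{NP}, we normalize by the largest particle. We then derive a scalar
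equation with memory. A reduction of the LSW model to a delay equation was used
by Conlon and Dabkowski~\cite{CD}, and the study of such equations at the extrema
of their solutions goes back to Yorke~\cite{Yorke}. In this section, constants
may depend on the entrance solutions under consideration.

\subsection{An identity along characteristics}

The supremum $U(t)=\sup_sv(t,s)$ satisfies $U\asymp t$. It is a characteristic,
being a monotone limit of characteristics. Write $\sigma=s-s(t)$, and set
\[
x=\frac vU,\quad\rho=x^{1/3},\quad\eps=e^{s(t)},\quad
m=\int_0^\infty\rho\,e^{-\sigma}d\sigma,\quad
X=\int_0^\infty x\,e^{-\sigma}d\sigma .
\]
By (E2), $c\le m\le1-c$. Formula \eqref{eq:theta} reads
$\theta U^{1/3}=(1+\eps)/m$. Therefore
\begin{equation}\label{eq:kappa}
\kappa:=\frac1{U'}=\frac{m}{1+\eps-m}\asymp1 .
\end{equation}
From now on we use the time $\tau=\log U\in(-\infty,\tau_0]$. By (E1) and (E2),
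\begin{equation}\label{eq:eps}
t=\int_{-\infty}^\tau\kappa(u)e^u\,du,\qquad
\eps=\frac{Xe^\tau}{1+t}\asymp e^\tau,\qquad\sigma=s-\tau+O(1).
\end{equation}

A direct computation gives $\p_\tau x=(1-\rho)(\rho+\rho^2-\kappa)$. Let
$\kappa_\gamma=2+3\gamma$, and let $\beta$ be a primitive of
$\kappa-\kappa_\gamma$. We introduce
\[
y=\int_0^\rho\frac{3r^2\,dr}{1-r},\qquad h(y)=\kappa_\gamma-\rho-\rho^2 .
\]
Then $1-\rho\asymp e^{-y/3}$, and
\begin{equation}\label{eq:y}
\p_\tau y=-h(y)-\beta'(\tau).
\end{equation}
The argument rests on the fact that
\[
\alpha(y):=-\frac{h'(y)}{h(y)}
=\frac{1+2\rho}{3\rho^2\big(2+\rho+\frac{3\gamma}{1-\rho}\big)}
\qquad\text{satisfies}\qquad\alpha'<0 .
\]
Its limit at infinity is $\alpha_\infty=\frac13$ if $\gamma=0$, and
$\alpha_\infty=0$ if $\gamma>0$. The function $\rho^2\alpha$ is smooth in
$\rho\in[0,1]$, and $\p_y=\frac{1-\rho}{3\rho^2}\p_\rho$. Hence
\begin{equation}\label{eq:alpha}
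|\alpha^{(j)}(y)|\le C\min(1,y)^{-2/3-j}e^{-y/3},\qquad j=1,2 .
\end{equation}

By (E2) and (E3), $s\mapsto y$ is a $\mathcal C^1$ diffeomorphism from the living
labels onto $(0,\infty)$. We describe the distribution by $q=h(y)/\p_sy$. When
$q$ is viewed as a function of $y$, we have
\begin{equation}\label{eq:mX}
\sigma=S(y):=\int_0^y\frac qh,\qquad m=\int_0^1e^{-S}d\rho,\qquad
X=\int_0^13\rho^2e^{-S}d\rho .
\end{equation}

Fix a label which is alive at time $\tau$, and let $y(u)$, $u\le\tau$, be its
trajectory. Define
\begin{equation}\label{eq:p}
p(u)=y(u)+\beta(u)-\beta(\tau)=y(\tau)+\int_u^\tau h(y(u'))\,du'>0 .
\end{equation}
We have $\p_u\log\p_sy=\alpha(y)h(y)$ and $\p_u\log h(p)=\alpha(p)h(y)$, and
$p(\tau)=y(\tau)$. Therefore, along this label and for $r<\tau$,
\begin{equation}\label{eq:key}
\log\frac{q(\tau)}{q(r)}=\log\frac{h(p(r))}{h(y(r))}
+\int_r^\tau\big[\alpha(p(u))-\alpha(y(u))\big]h(y(u))\,du .
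\end{equation}

\begin{Lemma}\label{lem:beta}
The function $\beta$ is bounded. As $r\to-\infty$, $q(r,s)\to1$ for every $s$ if
$\gamma>0$, and $q(r,s)/q(r,s')\to1$ for all $s,s'$ if $\gamma=0$.
\end{Lemma}

\begin{proof}
{\em The case $\gamma>0$.}
By (E2) and (E3), $f_t'\asymp U$ on $[E(1),1/\gamma]$, and $\log f_t'$ is
uniformly Lipschitz there. Also $U=f_t(1/\gamma)$. Hence
$1-x\asymp e^{-\gamma\sigma}$ for $\sigma\ge1$, and $\p_sx/(1-x)\to\gamma$ as
$\sigma\to\infty$, uniformly in time. Thus $\p_sy\to3\gamma$ and $h\to3\gamma$,
so $q\to1$. Along a fixed label we get $y(u)=-3\gamma u+O(1)$ and
$h(y(u))=3\gamma+O(e^{\gamma u})$. Integrating \eqref{eq:y} shows that $\beta$ is
bounded.
\\[5pt]
{\em The case $\gamma=0$. Step 1.}
Now $q=(2+\rho)(1-\rho)^2/\p_sx$. Since $\sigma^2\p_sx$ is nondecreasing in
$\sigma$, we have $1-x\ge\sigma\p_sx$. By (E2) and concavity, we also have
$\sigma^2\p_sx\ge c$ for $\sigma\ge1$. It follows that
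\begin{equation}\label{eq:qbounds}
q\ge c\ \text{ for }\sigma\ge1,\qquad q\le C\ \text{ at }\sigma=1 .
\end{equation}
The $s$-derivatives of $\log(1-x)$ and $\log\p_sx$ are at most $2/\sigma$ in
absolute value, and that of $\log x$ is at most $1/\sigma$. This proves that
$q(r,s)/q(r,s')\to1$.
\\[5pt]
{\em Step 2. A lower bound on $\beta$.}
Suppose that the maximum of $\beta$ on $[r,\tau]$ is attained at $\tau$. Then
$p\le y$ on $[r,\tau]$. Since $\alpha$ decreases, the integral in \eqref{eq:key}
is nonnegative. Since $\alpha\ge\frac13$, the first term on the right is at least
$(\beta(\tau)-\beta(r))/3$. We choose the label with $\sigma=1$ at time $\tau$.
Then \eqref{eq:qbounds} gives $\beta(\tau)-\beta(r)\le C$. Applying this at a
maximum point of an arbitrary interval, we obtain
\begin{equation}\label{eq:almost}
\beta(\tau)\le\beta(r)+C\qquad\text{for all }r<\tau\le\tau_0 .
\end{equation}
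Taking $\tau=\tau_0$ shows that $\beta$ is bounded below.
\\[5pt]
{\em Step 3. An upper bound on $\beta$.}
Set $I=e^{\beta/3}$ and $Z=e^{(y+\beta)/3}$. We have $h\asymp1-\rho\asymp I/Z$.
So \eqref{eq:y} gives
\begin{equation}\label{eq:Z}
-\p_\tau Z=\tfrac13hZ\asymp I,\qquad
\p_\tau\log\p_sZ=(\alpha-\tfrac13)h\ge0 .
\end{equation}
Follow the label with $\sigma=1$ at time $\tau_0$. At any time $u\le\tau_0$,
\[
C\ge\p_sZ\asymp\frac{Z^2}{I}\,\p_sx\ge\frac{c\,Z^2}{I\,(1+\tau_0-u)^2}.
\]
Hence $\p_u(1/Z)\ge c(1+\tau_0-u)^{-2}$. Integrating from $-\infty$ gives
$Z(u)\le C(1+\tau_0-u)$. On the other hand, \eqref{eq:almost} and \eqref{eq:Z}
give $Z(u)\ge c(r-u)I(r)$ for $u<r$. Letting $u\to-\infty$, we conclude that
$I(r)\le C$.
\end{proof}

We now parametrize the trajectories by their final position $\eta=y(\tau)$. Set
\[
\omega=\min(1,\eta+\tau-u),\qquad
\Gamma=\omega^{-5/3}\times
\begin{cases}(1+\tau-u)^{-2},&\gamma=0,\\ e^{-\gamma(\tau-u)},&\gamma>0.\end{cases}
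\]
These weights satisfy
\begin{equation}\label{eq:Gamma}
\int_{-\infty}^\tau\Gamma\,du\le C(1+\eta^{-2/3}),\qquad
\int_{-\infty}^\tau\omega\,\Gamma\,du\le C .
\end{equation}
We also write $\|\delta\|_\tau=\sup_{u\le\tau}|\delta(u)|$.

\begin{Lemma}[Representation formula]\label{lem:rep}
For a suitable choice of the additive constant in $\beta$ if $\gamma=0$, and for
any choice if $\gamma>0$,
\begin{equation}\label{eq:rep}
\log q(\tau,\eta)=\alpha_\infty\beta(\tau)
+\int_{-\infty}^\tau K(\tau,u,\eta)\big(\beta(\tau)-\beta(u)\big)du .
\end{equation}
Moreover:
\begin{enumerate}
\item $0<K\le C\Gamma$, and $|\log q|\le C$.
\item For each $L$ there is $c_L>0$ such that $K\ge c_L$ when $\eta\le1$ and
$\tau-u\le L$.
\item The kernels of two entrance solutions satisfy
$|K_1-K_2|\le C\omega^{-1}\Gamma\,\|\beta_1-\beta_2\|_\tau$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The integrand in \eqref{eq:key} equals $K\,(\beta(\tau)-\beta(u))$, where
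\begin{equation}\label{eq:K}
K=h(y(u))\int_0^1\big|\alpha'\big(\lambda y(u)+(1-\lambda)p(u)\big)\big|\,d\lambda .
\end{equation}
We need lower bounds on $y(u)$ and $p(u)$. Since $\kappa\ge c$, we have
$\p_\tau y\le-c$ when $y$ is small. So $y(u)\ge c\omega$. Since $\p_\tau y$ is
bounded, \eqref{eq:p} also gives $p(u)\ge c\omega$. Next, $\beta$ is bounded. So
\eqref{eq:Z} for $\gamma=0$, and \eqref{eq:p} with $h\ge3\gamma$ for $\gamma>0$,
give
\[
e^{y(u)/3}\asymp e^{p(u)/3}\ge
\begin{cases}c\,(1+\tau-u),&\gamma=0,\\ c\,e^{\gamma(\tau-u)},&\gamma>0.\end{cases}
\]
With \eqref{eq:alpha}, and $h\le Ce^{-y/3}$ when $\gamma=0$, this proves
$K\le C\Gamma$. Item~2 holds because $y(u)$ and $p(u)$ are bounded in that range,
and $|\alpha'|$ is bounded below on bounded sets.

Since $\beta$ and $\beta'$ are bounded, $|\beta(\tau)-\beta(u)|\le C\omega$. By
\eqref{eq:Gamma}, the integral in \eqref{eq:key} therefore converges as
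$r\to-\infty$, and it is uniformly bounded. The first term on the right of
\eqref{eq:key} is $\alpha_\infty(\beta(\tau)-\beta(r))+o(1)$. Hence
$\log q(r,s)-\alpha_\infty\beta(r)$ has a finite limit. By Lemma~\ref{lem:beta},
this limit is zero if $\gamma>0$. If $\gamma=0$ it is independent of $s$, and we
make it zero by adding a constant to $\beta$. This proves \eqref{eq:rep} and
item~1.

For item~3, let $\delta=\beta_1-\beta_2$. We have $p_1(\tau)=p_2(\tau)$ and
$\p_up_i=-h(y_i)$. If $p_1-p_2>2\|\delta\|_\tau$, then $y_1>y_2$, so $p_1-p_2$
decreases as $u$ decreases. By symmetry, $|p_1-p_2|\le2\|\delta\|_\tau$, and then
$|y_1-y_2|\le4\|\delta\|_\tau$. Both pairs $(y_i,p_i)$ lie in the quadrant
defined by the lower bounds above. In that quadrant, the gradient of \eqref{eq:K}
with respect to $(y,p)$ is at most $C\omega^{-1}\Gamma$, by \eqref{eq:alpha} and
$|h'|=\alpha h$.
\end{proof}

\subsection{An equation with memory}

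\begin{Lemma}\label{lem:memory}
Let $\delta$ be a bounded $\mathcal C^1$ function on $(-\infty,\tau_1]$ such that
\begin{equation}\label{eq:memory}
\delta'(\tau)=-\alpha_\infty b(\tau)\delta(\tau)
-\int_{-\infty}^\tau k(\tau,u)\big(\delta(\tau)-\delta(u)\big)du+g(\tau).
\end{equation}
Assume that $b\asymp1$, $k\ge0$, $\int k\,du\le C$ and $|g(\tau)|\le Be^\tau$. If
$\gamma>0$, assume also that $k\le Ce^{-\gamma(\tau-u)}$ for $\tau-u\ge1$, and
that for each $L$ we have $k\ge c_L>0$ for $\tau-u\le L$. Then $\delta$ has a
limit at $-\infty$, which is zero if $\gamma=0$, and
\[
|\delta(\tau)-\delta(-\infty)|\le C'Be^\tau .
\]
The constant $C'$ depends only on the lower bound of $b$.
\end{Lemma}

\begin{proof}
Let $\delta^*(\tau)=\sup_{u\le\tau}\delta(u)$. Let $u_n$ maximize
$\delta(u)+(u-\tau)/n$ on $(-\infty,\tau]$. Then $\delta(u_n)\to\delta^*(\tau)$
and $\delta'(u_n)\ge-1/n$. So \eqref{eq:memory} gives
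\begin{equation}\label{eq:max}
\limsup_{n\to\infty}\Big[\alpha_\infty b(u_n)\delta^*(\tau)
+\int_{-\infty}^{u_n}k(u_n,u)\big(\delta^*(\tau)-\delta(u)\big)du\Big]\le Be^\tau .
\end{equation}
The integral is nonnegative. If $\gamma=0$, we obtain
$\delta^*(\tau)\le C'Be^\tau$. The same bound for $-\delta$ finishes this case.

Let $\gamma>0$ and $\ell=\limsup_{u\to-\infty}\delta(u)$. The function $\delta$
is Lipschitz, by \eqref{eq:memory}. Let $\tau\to-\infty$ in \eqref{eq:max}, and
use the lower bound on $k$. We find times $r_j\to-\infty$ such that
$\delta\to\ell$ uniformly on $[r_j-L,r_j]$, for each $L\ge1$.

For $\tau\ge r_j$, let $\delta_*(\tau)$ be the minimum of $\delta$ on
$[r_j-L,\tau]$. At almost every $\tau$, either $\delta_*'=0$, or
$\delta_*=\delta$ and $\delta_*'=\delta'$. In the second case, the times
$u\ge r_j-L$ contribute nonnegatively to the right-hand side of
\eqref{eq:memory}. In both cases
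\[
\delta_*'(\tau)\ge-C\|\delta\|_{\tau_1}e^{-\gamma(\tau-r_j+L)}-Be^\tau .
\]
We integrate from $r_j$, let $j\to\infty$, and then let $L\to\infty$. This gives
$\delta(\tau)\ge\ell-Be^\tau$. The same argument for $-\delta$ gives
$\delta(\tau)\le\liminf_{u\to-\infty}\delta(u)+Be^\tau$. The two inequalities
prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:entrance}]
{\em Step 1. The equation for a difference.}
Let the index $1$ refer to an entrance solution. The index $2$ refers either to
a second entrance solution, or to the self-similar state
\[
q_2=1,\qquad\beta_2=0,\qquad\eps_2=0,\qquad\kappa_2=\kappa_\gamma .
\]
This state satisfies \eqref{eq:rep} with any kernel, and we take $K_2=K_1$ for
it. It also satisfies \eqref{eq:kappa}. Indeed, for $q=1$,
\[
\frac{d}{d\rho}\big[(1-\rho)he^{-S}\big]=-(1+\kappa_\gamma)e^{-S},
\]
so \eqref{eq:mX} gives $m_2=\kappa_\gamma/(1+\kappa_\gamma)$.

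Let $q_\lambda=q_1^\lambda q_2^{1-\lambda}$, and let $S_\lambda$ be the
corresponding function in \eqref{eq:mX}. Differentiating in $\lambda$, we find
\begin{equation}\label{eq:dm}
m_1-m_2=-\int_0^\infty W\log\frac{q_1}{q_2}\,d\eta,\qquad
|X_1-X_2|\le3\int_0^\infty W\Big|\log\frac{q_1}{q_2}\Big|\,d\eta,
\end{equation}
where
\[
W(\tau,\eta)=\int_0^1\frac{q_\lambda(\eta)}{h(\eta)}
\int_{\rho(\eta)}^1e^{-S_\lambda}\,d\rho\,d\lambda .
\]
We have $q_\lambda\asymp1$ and $2(1-\rho)\le h\le\kappa_\gamma$. Hence
$0<W\le Ce^{-c\eta}$, and $W\ge c$ for $\eta\le1$.

Set $\delta=\beta_1-\beta_2$. By \eqref{eq:rep},
\begin{equation}\label{eq:dq}
\log\frac{q_1}{q_2}=\alpha_\infty\delta(\tau)
+\int_{-\infty}^\tau K_1\big(\delta(\tau)-\delta(u)\big)du+H,
\end{equation}
with $H=\int_{-\infty}^\tau(K_1-K_2)(\beta_2(\tau)-\beta_2(u))\,du$. By
\eqref{eq:kappa},
\[
\delta'=\kappa_1-\kappa_2=\Lambda(\tau)(m_1-m_2)+O(|\eps_1-\eps_2|),
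\qquad\Lambda\asymp1 .
\]
So $\delta$ solves \eqref{eq:memory}, with
\begin{equation}\label{eq:g}
b=\Lambda\!\int W d\eta,\quad k=\Lambda\!\int WK_1\,d\eta,\quad
|g|\le C|\eps_1-\eps_2|+C\!\int W|H|\,d\eta .
\end{equation}
By Lemma~\ref{lem:rep} and \eqref{eq:Gamma}, $b$ and $k$ satisfy the assumptions
of Lemma~\ref{lem:memory}. By Lemma~\ref{lem:beta}, $\delta$ is bounded.
\\[5pt]
{\em Step 2. Comparison with the self-similar state.}
Here $H=0$, and $|g|\le Ce^\tau$ by \eqref{eq:eps}. We apply
Lemma~\ref{lem:memory}. If $\gamma>0$, we fix the free constant in $\beta$ by
requiring $\beta(-\infty)=0$. Every entrance solution then satisfies
$|\beta|\le Ce^\tau$, and \eqref{eq:memory} gives $|\beta'|\le Ce^\tau$. Hence
\begin{equation}\label{eq:small}
|\beta(\tau)-\beta(u)|\le Ce^\tau\omega\qquad\text{for }u\le\tau .
\end{equation}
{\em Step 3. Comparison of two entrance solutions.}
By \eqref{eq:small}, \eqref{eq:Gamma} and item~3 of Lemma~\ref{lem:rep},
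\[
|H|\le Ce^\tau(1+\eta^{-2/3})\|\delta\|_\tau .
\]
Then \eqref{eq:dm} and \eqref{eq:dq} give $|X_1-X_2|\le C\|\delta\|_\tau$. By
\eqref{eq:eps} and an integration by parts, the physical times of the two
solutions satisfy
\[
|t_1(\tau)-t_2(\tau)|=\Big|\int_{-\infty}^\tau\delta'(u)e^udu\Big|
\le2e^\tau\|\delta\|_\tau .
\]
Using \eqref{eq:eps} again, we get $|\eps_1-\eps_2|\le Ce^\tau\|\delta\|_\tau$.
Thus $|g(\tau)|\le Ce^\tau\|\delta\|_\tau$, by \eqref{eq:g}.

We apply Lemma~\ref{lem:memory} on $(-\infty,\tau_1]$ with
$B=C\|\delta\|_{\tau_1}$. Since $\delta(-\infty)=0$, it gives
\[
\|\delta\|_{\tau_1}\le Ce^{\tau_1}\|\delta\|_{\tau_1},
\]
with $C$ independent of $\tau_1$. So $\delta=0$ near $-\infty$. There the two
solutions have the same $q$, $t$ and $\eps$. These determine $v$, because
$s=\log\eps+S(y)$ and $v=e^\tau\rho^3$.
\end{proof}

\subsection{The universal constant}

\begin{proof}[Proof of Theorem~\ref{th:main}]
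{\em Step 1. Convergence.}
Entrance solutions exist by Lemma~\ref{lem:compact}. At any positive time, their
distribution satisfies the assumptions of Lemma~\ref{lem:forward}, by (E2) and
(E3). So each of them extends uniquely to $(0,\infty)$. By
Theorem~\ref{th:entrance} and Lemma~\ref{lem:forward}, all these extensions
coincide. We define $n_\gamma(t)=e^{-s(t)}$ and $c_\gamma=n_\gamma(\infty)$ for
this solution, which depends only on $\gamma$. Theorem~\ref{th:arrest}, with
supply $1$, gives $0<c_\gamma<2$.

Now take any sequence $\xi\to0$, and a subsequence as in
Lemma~\ref{lem:compact}. Then $N(t/\xi)/\xi\to n_\gamma(t)$ for $t\le T$. The
rescaled distributions at time $T$ converge in the sense required by
Lemma~\ref{lem:cont}. That lemma extends the convergence to all
$t\in[T,\infty]$. The limit does not depend on the subsequence, so both limits in
the theorem follow.
\\[5pt]
{\em Step 2. The lower bound.}
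Consider the extended entrance solution, and set $Y=v/(1+t)$ as in
\eqref{eq:Y}. At every time, $v$ is a nonnegative concave function of
$E(\sigma)$ on the living labels. Indeed, this holds for $t\le T$ by (E3), the
flow is increasing and concave, and a shift of $\sigma$ changes $E(\sigma)$ by an
increasing affine map.

Let $\lambda=r+r^2<2$. If $n_\gamma$ never takes the value $\lambda$, then
$c_\gamma\ge\lambda$, since $n_\gamma(0+)=\infty$. Otherwise, consider a time at
which $n_\gamma=\lambda$. Under $e^{-\sigma}d\sigma$, the mean of $Y$ is then
$1/\lambda$, and the mean of $E$ is $1/(1+\gamma)$. By Jensen's inequality,
$Y\ge1/\lambda$ at $E=1/(1+\gamma)$. By concavity and monotonicity,
\[
Y\ge r^3/\lambda\qquad\text{whenever}\qquad E(\sigma)\ge r^3/(1+\gamma).
\]
The number of these particles is the left-hand side of \eqref{eq:bounds}. At all
later times, \eqref{eq:a} gives $a\ge d(1/\lambda)=d(r^3/\lambda)$, where the
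equality follows from $\lambda=r+r^2$. Hence these particles stay in
$\{Y\ge r^3/\lambda\}$, and they all survive. This proves \eqref{eq:bounds}.

The power in \eqref{eq:bounds} is at least $e^{-r^3}$, because
$\log(1-u)\ge-u/(1-u)$. The choice $r=4/5$ gives
$c_\gamma\ge1.44\,e^{-0.512}>0.86$. Letting $\gamma\to\infty$ and then $r\to1$
gives $c_\gamma\to2$.
\end{proof}

\begin{Remark}[A tail assumption is needed]\label{rem:generic}
Consider the atomless probability measures on $(0,1)$, a complete space for the
total variation distance. Fix $\gamma$ and $j$. Let $O_{\gamma,j}$ be the set of
$\mu$ such that, for some $\xi<1/j$, every solution satisfies
$|N_\infty/\xi-c_\gamma|<1/j$. This set is open by Lemma~\ref{lem:cont}. It is
dense by Theorem~\ref{th:main}, since a small change near $z=1$ puts any measure
in class $\gamma$. Choose $\gamma$ with $c_\gamma\neq c_0$. By Baire's theorem,
for generic $\mu$ both $c_0$ and $c_\gamma$ are limit points of $N_\infty/\xi$ as
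$\xi\to0$.
\end{Remark}

\section*{Conclusion}

Any constant supply of material stops Ostwald ripening in the LSW model. When the
supply is weak, the passage from coarsening to arrest follows a single solution
for each Gumbel or Weibull class of data. This gives the law
$N_\infty\sim c_\gamma\xi$, and the law
$\mathcal V_\infty\sim1/(c_\gamma\nu)$ for dilute copolymers.

We have characterized and bounded $c_\gamma$, but we have no closed formula for
it. In particular, we have not decided whether $c_0>1$, which by
Theorem~\ref{th:arrest} would exclude focusing under a weak supply for all Gumbel
data. Tails which decay like a power at infinity are covered by
Theorem~\ref{th:arrest}, but not by Theorem~\ref{th:main}.

\end{document}
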